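\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\ppc}{pp$_c$}
\newcommand{\OIT}{\mathrm{1IN3}}

\begin{document}

\title[Horn versus one-in-three]{Horn versus one-in-three: constraint satisfaction over all abelian groups and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky, Jonsson and von Oertzen showed that the constraint satisfaction problem (CSP) of a first-order expansion of $(\Q;+)$, or of its affine reduct, is in P or NP-hard. We replace $\Q$ by an arbitrary abelian group or module, and allow parameters. Every such expansion is either Horn, in a suitable sense, or interprets one-in-three satisfiability primitively positively with parameters. Its CSP is NP-hard or equivalent to solving linear systems with a single disequation.

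For parameter-free expansions of an abelian group $G$ we obtain a trichotomy: the CSP is in P, NP-hard, or equivalent to one explicit problem about the orders of elements of $G$. This determines exactly which abelian groups have a P versus NP-hard dichotomy. All torsion-free groups and all $p$-groups have one. Unless P${}={}$NP, there is an abelian group $G$ for which $\CSP(G;+,\neq)$ is NP-intermediate.
\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem (CSP) asks whether finitely many constraints on a set of variables can be met simultaneously. The constraints are formed from the relations of a fixed structure, the \emph{template}, and one would like to read off the complexity of the problem from the template. For finite templates this has been achieved. As conjectured by Feder and Vardi~\cite{FV}, every such CSP is in P or NP-complete~\cite{Bul,Zhuk}, so none has the intermediate complexity provided by Ladner's theorem~\cite{Lad}. Infinite templates realise every polynomial-time Turing degree~\cite{BG}, and even stable $\omega$-categorical templates can have undecidable CSPs~\cite{BBHS}. One therefore looks for natural classes of infinite templates that can still be classified.

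Templates that contain the addition of an abelian group have been classified in several special cases. For finite groups with constants, cosets are tractable and any other relation makes the problem NP-hard~\cite{FV}. Bodirsky, Jonsson and von Oertzen~\cite{BJO} treated the first-order expansions of $(\Q;+)$ and of $(\Q;x-y+z)$. Such an expansion is quantifier-free Horn, or is satisfied by the zero assignment, or defines all first-order relations primitively positively. Its CSP is accordingly in P or NP-hard. Jonsson and Thapper~\cite{JT} added the order of $\Q$, a direction that we do not pursue. Bodirsky, Martin, Mamino and Mottet~\cite{BMMM} proved the dichotomy for the expansions of $(\Z;+)$ that are definable in $(\Z;+,1)$. Bodirsky and Quinn-Gregson~\cite{BQG} proved it for the single template $(G;+,\neq)$, where $G$ is any $\omega$-categorical abelian group.

In this article we remove all assumptions on the group. Our first results concern first-order expansions, with parameters, of an abelian group equipped with $x-y+z$ and finitely many cosets. This setting includes modules over arbitrary rings. We prove a definability dichotomy between Horn templates and templates that interpret one-in-three satisfiability (Theorem~\ref{thm:def}). We deduce that the CSP is NP-hard or equivalent to a linear problem (Theorem~\ref{thm:general}).

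We then identify this linear problem for a pure abelian group $G$. Let $\Ord(G)$ be the following problem:
\begin{quote}
given positive integers $n,m$ in binary, is there $g\in G$ with $ng=0$ and $mg\neq0$?
\end{quote}
The CSP of every first-order expansion of $(G;+)$ or $(G;x-y+z)$ is in P, equivalent to $\Ord(G)$, or NP-hard, and we determine for which groups the middle case is needed (Theorem~\ref{thm:tri}). With parameters, the P versus NP-hard dichotomy holds whenever $\Ord(G)$ and linear systems with these parameters are tractable (Theorem~\ref{thm:param}). This contains the P versus NP-hard dichotomies of \cite{BJO,BMMM} and the one for groups in~\cite{BQG}. It also covers, for instance, $\Z^d$, $\Q/\Z$, $\Q^\times$ and $\mathbb C^\times$. The dichotomy for \emph{all} abelian groups, however, is false unless P${}={}$NP (Theorem~\ref{thm:inter}).

The proofs in~\cite{BJO} rest on the large automorphism group of $\Q$, and those in~\cite{BMMM} on the explicit form of the endomorphisms of $\Z$. We use two general tools instead. One is Neumann's lemma on coverings by cosets, which allows us to recognise Horn relations geometrically. The other is Robinson's finite forcing~\cite{BR}. It yields templates in which parameters can be eliminated from hardness proofs, and so takes the place of the cores of \cite{BJK,Bod,BHM}.

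Section~\ref{sec:prelim} collects background. Section~\ref{sec:tract} introduces Horn templates and an algorithm for them. The general classification is proved in Section~\ref{sec:general} and the classification for abelian groups in Section~\ref{sec:groups}. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Templates are relational structures with a finite signature. An instance of $\CSP(\Gamma)$ is a conjunction of atomic formulas, possibly including equalities, and the question is whether it is satisfiable in $\Gamma$. The words \emph{reduces} and \emph{equivalent} refer to polynomial-time Turing reductions. NP-hardness refers to many-one reductions unless we say otherwise.

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas. Adding a pp-definable relation to a template does not change the complexity of its CSP. Definitions have no parameters unless this is stated, and \emph{\ppc-definable} means pp-definable with parameters. A \emph{\ppc-interpretation} of a structure $\mathbf B$ in $\Gamma$ is a surjection from a set of $d$-tuples of $\Gamma$ onto $B$ under which the preimages of $B$, of equality and of the relations of $\mathbf B$ are \ppc-definable. Such interpretations compose. We write $\OIT$ for $(\{0,1\};\{(1,0,0),(0,1,0),(0,0,1)\})$, whose CSP is NP-complete~\cite{Sch}.

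\begin{theorem}[from \cite{BJK,BK}]\label{thm:cyclic}
Let $\mathbf B$ be a finite template containing all singleton unary relations, and let $p>|B|$ be prime. If $\mathbf B$ does not \ppc-interpret $\OIT$, then there is a homomorphism $g\colon\mathbf B^p\to\mathbf B$ that is invariant under cyclic shifts of its arguments.
\end{theorem}

Let $A$ be an abelian group and $F=\{(x,y,z,w)\mid x-y+z=w\}$. A \emph{coset} in $A^k$ is a translate of a subgroup or, equivalently, a non-empty set closed under $x-y+z$. The \emph{direction} of a coset $C$ is $\vec C=C-C$. The \emph{index} in $C$ of a coset $E\subseteq C$ is $[\vec C:\vec E]$.

\begin{lemma}[Neumann~\cite{Neu}]\label{lem:neumann}
There is a non-decreasing function $\beta\colon\mathbb N\to\mathbb N$ such that if a coset $C$ is the union of $n$ cosets, none of which can be omitted, then each of them has index at most $\beta(n)$ in $C$.
\end{lemma}

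A subset of $C$ is \emph{small} in $C$ if it is covered by finitely many cosets of infinite index in $C$. It is \emph{large} in $C$ if its complement in $C$ is small. By Neumann's lemma, $C$ is not small in itself. A \emph{near-coset} is a set that is empty or large in some coset. If $X$ is large in $C$, then $X$ meets $X+v$ for every $v\in\vec C$. Hence $X-X=\vec C$ and $X-X+X=C$, and we call $C$ the \emph{hull} of $X$.

An \emph{affine structure} is a template $\Lambda$ on an abelian group $A$ whose relations are cosets and include $F$. Examples are $(G;F)$, $(G;F,+)$, and any module with $F$ and the graphs of finitely many scalar multiplications. An \emph{abelian template} over $\Lambda$ is an expansion of $\Lambda$ by finitely many relations that are first-order definable in $\Lambda$ with parameters. A \emph{flat} of a template containing $F$ is a \ppc-definable coset. Flats are closed under translations, sums, projections and non-empty intersections, and their directions are flats.

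\begin{theorem}[Baur and Monk; see {\cite[Section A.1]{Hod}}]\label{thm:bm}
In an abelian group expanded by subgroups of its finite powers, every first-order formula is equivalent to a Boolean combination of pp-formulas.
\end{theorem}

It follows that every relation definable with parameters in an abelian template over $\Lambda$ is a Boolean combination of flats of $\Lambda$.

To handle such combinations, let $\mathcal H$ be a finite set of subgroups of $A^k$ that contains $A^k$ and is closed under intersection. The finite unions of cosets of members of $\mathcal H$ are the closed sets of a Noetherian topology, because non-empty intersections of such cosets are again such cosets and chains of them have bounded length. The maps $x\mapsto a\pm x$ are homeomorphisms. By Neumann's lemma, the irreducible closed sets are the cosets of those members of $\mathcal H$ that have no proper subgroup of finite index in $\mathcal H$. A proper closed subset of an irreducible closed set is small in it.

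By the \emph{components} of $X$ we mean the irreducible components of its closure $\overline X$. A Boolean combination $X$ of closed sets is called \emph{constructible}. It contains a dense open subset of $\overline X$, so $X\cap C$ is large in $C$ for every component $C$.

\begin{lemma}\label{lem:closure}
A non-empty constructible set $X$ is a near-coset if and only if $\overline X$ is a coset. In this case $\overline X$ is the hull of $X$, and all components of $X$ have the same direction.
\end{lemma}
\begin{proof}
Let $X$ be large in $C$. Every component is the hull of its intersection with $X$, so it lies in $C$. Moreover, $C$ is covered by the components and a small set, hence by the components alone. Thus $\overline X=C$.

Conversely, let $\overline X$ be a coset. The translations by its direction act transitively on it and permute the components. So the components are translates of each other and have finite index in $\overline X$. Hence $X$ is large in $\overline X$.
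\end{proof}

\section{Tractability}\label{sec:tract}

Let $\Lambda$ be a template containing $F$, and let $E\subseteq D$ be flats. We call $E$ \emph{isolated in $D$} if every flat $C\subseteq D$ that meets $E$ in a coset of finite index in $C$ is contained in $E$. The relations that are \emph{Horn over $\Lambda$} are defined inductively. The empty relation is Horn. If $D$ is a flat, $E_1,\dots,E_r$ with $r\geq0$ are isolated in $D$, and $R_1,\dots,R_r$ are Horn, then so is the relation defined by
\begin{equation}\label{eq:horn}
x\in D\ \wedge\ \bigwedge_{i=1}^r\,(x\in E_i\rightarrow x\in R_i).
\end{equation}
An abelian template is \emph{Horn} if there is an affine structure on its underlying group over which all its relations are Horn.

\paragraph{\bf Example.}
Over $(\Q;F)$, every flat contained in $D$ is isolated in $D$, and we obtain the relations with a quantifier-free Horn definition with parameters. Now let $G=\Z(4)\oplus\Z(2)^{(\omega)}$, where $\Z(n)$ is cyclic of order $n$, and write $2G=\{0,e\}$. Over $(G;F)$, the flat $2G$ is isolated in $G$, but $\{0\}$ is not. The relation $x\neq0$ is nevertheless Horn, since it is defined by $x\in 2G\rightarrow x=e$. This is one of the tractable groups of~\cite{BQG}.

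\medskip
Let $\Sigma$ be a template on an abelian group whose relations are of two kinds: cosets, and differences $D\setminus E$ of cosets. We write $\Lin(\Sigma)$ for the restriction of $\CSP(\Sigma)$ to instances with at most one constraint of the second kind. These instances are linear systems with one disequation. The algorithm below is the unit propagation of~\cite{BJO}, adapted to~\eqref{eq:horn}.

\begin{proposition}\label{prop:horn}
Let $\Gamma$ be Horn, and let $\Sigma$ consist of the flats $D$ and the differences $D\setminus E_i$ that occur in fixed Horn definitions of its relations. Then $\CSP(\Gamma)$ reduces to $\Lin(\Sigma)$. Moreover, every \ppc-definable relation of $\Gamma$ is a near-coset.
\end{proposition}
\begin{proof}
We maintain a conjunction $U$ of coset constraints and a list of implications. To \emph{assert} $x\in R$ means to reject if $R$ is given as the empty relation, and otherwise to add $x\in D$ to $U$ and the implications of~\eqref{eq:horn} to the list. We first assert all input constraints. Whenever $U$ implies the premise of a listed implication, we remove that implication and assert its conclusion. Since $U$ contains $x\in D$, it implies $x\in E_i$ exactly when $U\wedge x\in D\setminus E_i$ is unsatisfiable. There are only linearly many assertions, and $U$ together with the list always has the same solutions as the input. When no step applies, we accept if and only if $U$ is satisfiable.

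Suppose that we accept, and let $C$ be the flat defined by $U$. For a remaining premise $x\in E_i$, the projection of $C$ to $x$ is a flat in $D$ that is not contained in $E_i$. By isolation, the points of $C$ that satisfy the premise form a small set. So the solution set $X$ of the input is large in $C$, and in particular non-empty.

The same argument applies if the input also has constraints $x=c$. It remains to show that every projection $\pi X$ is large in $\pi C$. Cover $C\setminus X$ by finitely many cosets $B_j$ of infinite index in $C$, and put $K=\vec C\cap\ker\pi$. If $y\in\pi C\setminus\pi X$, then the fibre over $y$ is covered by the $B_j$. So $y\in\pi B_j$ for some $j$ with $[K:K\cap\vec B_j]<\infty$. For such $j$, the index of $\pi B_j$ in $\pi C$ is $[\vec C:\vec B_j+K]=\infty$.
\end{proof}

\section{Modules and Affine Structures}\label{sec:general}

We first show that an abelian template is Horn if all its \ppc-definable relations are near-cosets (Section~\ref{sec:defhorn}), and that it interprets $\OIT$ otherwise (Section~\ref{sec:defoit}). Both arguments use parameters, which we eliminate in Section~\ref{sec:generic}. The classification follows in Section~\ref{sec:class1}.

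\subsection{Definability by Horn Formulas}\label{sec:defhorn}

\begin{lemma}\label{lem:horn}
Let $\Gamma$ be an abelian template in which all \ppc-definable relations are near-cosets. Let $R\subseteq A^k$ be a relation of $\Gamma$, and let $E\subseteq A^k$ be a flat of $\Gamma$ that meets $R$. Let $D$ be the hull of $R\cap E$. Call a flat $B\subseteq D$ \emph{bad} if $R\cap B$ is not large in $B$.
\begin{enumerate}
\item There are finitely many maximal bad flats $E_1,\dots,E_r$. Every bad flat lies in one of them, and they are isolated in $D$.
\item Formula~\eqref{eq:horn} with $R_i=R\cap E_i$ defines $R\cap E$, and the recursion on the non-empty sets $R\cap E_i$ terminates.
\item Each $D\setminus E_i$ is a finite union of \ppc-definable relations.
\end{enumerate}
In particular, $\Gamma$ is Horn.
\end{lemma}
\begin{proof}
The set $D$ is a flat, since it equals $X-X+X$ for $X=R\cap E$, and it is not bad. For a flat $B\subseteq D$, the set $Y=R\cap B$ is a near-coset. So $B$ is bad if and only if $B\neq Y-Y+Y$. In that case there is $v\in\vec B\setminus(Y-Y)$, and hence
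\begin{equation}\label{eq:shift}
B\cap R\cap(R-v)=\emptyset .
\end{equation}
Note also that a flat in $D$ that contains a bad flat with finite index is bad.

(1) Write $R$ as a Boolean combination of flats $C_1,\dots,C_m$. Use the topology given by the intersections of $\vec D,\vec C_1,\dots,\vec C_m$, and let $B_1,\dots,B_s$ be the components of $D\setminus R$. They are bad flats.

Let $B$ be any bad flat. By~\eqref{eq:shift}, it is covered by the $2s$ cosets $B_l$ and $B_l-v$. Since $B-v=B$, some $B\cap B_l$ is a coset of index at most $\beta(2s)$ in $B$. Then $B_l+\vec B$ is a flat in $D$ that contains $B$, and contains $B_l$ with index at most $\beta(2s)$.

The flats in $D$ that contain some $B_l$ with index at most $\beta(2s)$ are bad, and they admit no infinite ascending chain. Hence every bad flat lies in a maximal one, and every maximal one contains some $B_l$ with finite index. If two maximal bad flats $E',E''$ contain the same $B_l$ with finite index, then so does $E'+\vec E''$. This flat is therefore bad, and $E'=E''$. So there are at most $s$ maximal bad flats. If a flat $C\subseteq D$ meets $E_i$ with finite index in $C$, then $E_i+\vec C$ is bad, and hence $C\subseteq E_i$. Thus $E_i$ is isolated.

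(2) Every point of $D\setminus R$ is a bad flat, so the $E_i$ cover $D\setminus R$. This gives the formula. For a flat $B$, let $\nu(B)$ be the set of all $j$ with $[\vec B:\vec B\cap\vec C_j]=\infty$. Then $\nu(E_i)\subseteq\nu(D)\subseteq\nu(E)$. Choose $B_l$ of finite index in $E_i$. Its direction has the form $\vec D\cap\bigcap_{j\in J}\vec C_j$, and has infinite index in $\vec D$ because $D$ is not bad. So some $j\in J$ lies in $\nu(D)$, whereas no $j\in J$ lies in $\nu(E_i)$. Thus $\nu$ strictly decreases along the recursion.

(3) Choose $v$ as in~\eqref{eq:shift} for $B=E_i$, and put $Z=D\cap R\cap(R-v)$. We claim that
\[
D\setminus E_i=(Z+\vec E_i)\ \cup\ \bigcup\{E_j\mid E_j\cap E_i=\emptyset\}.
\]
The inclusion $\supseteq$ follows from~\eqref{eq:shift}. Let $x\in D\setminus E_i$ lie outside $Z+\vec E_i$. Then the flat $x+\vec E_i$ avoids $Z$, so it is covered by the cosets $E_j$ and $E_j-v$. It is invariant under translation by $v$. By Neumann's lemma and isolation, it lies in some $E_j$. Then $j\neq i$ and $\vec E_i\subseteq\vec E_j$. Since $E_i\not\subseteq E_j$, the two flats are disjoint.

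Starting the recursion with $E=A^k$, we see that all relations of $\Gamma$ are Horn over $\Gamma$. They are then also Horn over the affine structure formed by $F$ and the finitely many flats used, since its flats are flats of $\Gamma$.
\end{proof}

We call the Horn definitions obtained from this recursion \emph{canonical}.

\subsection{Definability of One-in-Three}\label{sec:defoit}

\begin{lemma}\label{lem:finite}
Suppose that some \ppc-definable relation of an abelian template is not a near-coset. Then there are a \ppc-definable subgroup $K\leq A^k$ and a non-empty \ppc-definable finite union of cosets of $K$ that is not a coset.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bm}, the relation is constructible for some $\mathcal H$. Among the constructible \ppc-definable subsets of $A^k$ that are not near-cosets, choose $X$ with $\overline X$ minimal.

We claim that all components of $X$ have the same direction. Otherwise there are components $C_1,C_2$ with $\vec C_1\not\subseteq\vec C_2$. Let $J$ be the common direction of the components of $\vec C_1\cap\vec C_2$. Since $C_1$ is irreducible, $J$ has infinite index in $\vec C_1$. Let $O_i$ be the set of points of $C_i$ that have a neighbourhood in which $X$ coincides with $C_i$. This set is non-empty and open in $C_i$, hence large. Fix $b\in O_2$, and for $a\in O_1$ put
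\[
Y_a=X\cap(a+b-X).
\]
This set contains $a$ and $b$. Near $a$ it coincides with $a+(\vec C_1\cap\vec C_2)$, so its only component through $a$ is $a+J$. Hence $C_1\not\subseteq\overline{Y_a}$, and $Y_a$ is a near-coset by the minimality of $\overline X$. By Lemma~\ref{lem:closure}, $K_a=Y_a-Y_a$ is a subgroup that contains $J$ with finite index.

For $a,a'\in O_1$, the set $X'=X\cap(b+K_a+K_{a'})$ is \ppc-definable and contains $a$, $a'$ and $b$. The coset $b+K_a+K_{a'}$ is a finite union of cosets of $J$. So it is closed and does not contain $C_1$. By minimality again, $\overline{X'}$ is a coset, whence $b+a-a'\in\overline X$. Since $O_1-O_1=\vec C_1$, the irreducible set $b+\vec C_1$ lies in $\overline X$. It must lie in $C_2$, the only component through $b$. This contradiction proves the claim.

Thus $\overline X=\bigcup_{i=1}^n(a_i+H)$ for one subgroup $H$, and $\overline X$ is not a coset. The group $K=\{v\mid\overline X+v=\overline X\}$ contains $H$ with finite index. Put $Z=\bigcap_i(X-a_i)$. Translation by an element of $Z$ maps the $n$ cosets of $H$ in $\overline X$ into $\overline X$, so it permutes them. Hence $Z\subseteq K$. The set $K\setminus Z$ is covered by translates of $\overline X\setminus X$, so it is small in $K$. Therefore $K=Z-Z$ and $\overline X=X+K$ are \ppc-definable.
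\end{proof}

For finite groups, the hardness behind the next lemma goes back to~\cite{FV}. Cyclic polymorphisms are applied to equations over finite groups in a similar way in~\cite{LZ}.

\begin{lemma}\label{lem:oit}
If some \ppc-definable relation of an abelian template $\Gamma$ is not a near-coset, then $\Gamma$ \ppc-interprets $\OIT$.
\end{lemma}
\begin{proof}
Translate the set from Lemma~\ref{lem:finite} so that it contains $0$, and let $S$ be its image in $A^k/K$. Then $S$ is finite and is not a subgroup. Let $\mathbf S$ be the structure on $S$ with all singletons and the relation $x+y=z$. The quotient map is a \ppc-interpretation of $\mathbf S$ in $\Gamma$.

Suppose that $\mathbf S$ does not \ppc-interpret $\OIT$. Take $g$ from Theorem~\ref{thm:cyclic}, and put $e(x)=g(x,0,\dots,0)$ and $T=e(S)$. Since $g$ preserves $x+y=z$ and is cyclic, we have $g(x_1,\dots,x_p)=e(x_1)+\dots+e(x_p)$. Since $g$ preserves singletons, it is surjective and $0\in T$. Hence the sumsets of $1,2,\dots,p$ copies of $T$ form an increasing chain that ends in $S$. As $p>|S|$, the chain has stabilised, so $S+T=S$. It follows that $S+S=S$, and the finite set $S$ is a subgroup, a contradiction.
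\end{proof}

\subsection{Elimination of Parameters}\label{sec:generic}

Call a template \emph{generic} if every first-order definable relation in it is a union of pp-definable relations. The next lemma is Robinson's finite forcing~\cite{BR}, with positive conditions only.

\begin{lemma}\label{lem:forcing}
Every template $\Gamma$ has the same CSP as some generic template.
\end{lemma}
\begin{proof}
Add countably many new constants. A \emph{condition} is a finite set of atomic sentences that is satisfiable in $\Gamma$. For sentences built with $\wedge$, $\exists$ and $\neg$, define $p\Vdash\phi$ as follows:
\begin{itemize}
\item $p$ forces an atomic sentence if it contains it;
\item $p\Vdash\phi\wedge\psi$ if $p\Vdash\phi$ and $p\Vdash\psi$;
\item $p\Vdash\exists x\,\phi(x)$ if $p\Vdash\phi(c)$ for some constant $c$;
\item $p\Vdash\neg\phi$ if no condition containing $p$ forces $\phi$.
\end{itemize}
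Forcing is preserved by enlarging the condition and by permuting the constants.

Choose conditions $p_0\subseteq p_1\subseteq\cdots$ with union $P$ such that (a) for every sentence $\phi$, some $p_n$ forces $\phi$ or $\neg\phi$; (b) $P$ contains a copy of every satisfiable instance; and (c) for every $c$, it contains $c=c'$ for infinitely many $c'$. These amount to countably many requirements, each of which can be met by extending any given condition. For (b) and (c) one uses fresh constants.

By (a), $P$ contains all its atomic consequences. So it is the set of atomic sentences true in a structure $\Delta$ all of whose elements are named by constants. Induction on $\phi$, using (a) for negations, shows that $\Delta\models\phi$ if and only if some $p_n$ forces $\phi$. By (b) and the definition of conditions, $\CSP(\Delta)=\CSP(\Gamma)$.

Let $\Delta\models\chi(\bar a)$. Choose distinct names $\bar c$ for the entries of $\bar a$, and a condition $p(\bar c,\bar d)\subseteq P$ that forces $\chi(\bar c)$. The pp-formula $\theta(\bar z)=\exists\bar y\bigwedge p(\bar z,\bar y)$ holds at $\bar a$. If it holds at $\bar a'$, then by (c) there are pairwise distinct constants $\bar c',\bar d'$ such that $\bar c'$ names $\bar a'$ and $p(\bar c',\bar d')\subseteq P$. This condition forces $\chi(\bar c')$. Hence $\theta$ implies $\chi$ in $\Delta$.
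\end{proof}

\begin{lemma}\label{lem:sub}
Let $\Gamma$ be an abelian template over $\Lambda$, and let $\Delta$ be generic with the same CSP. Then $\Delta$ embeds into an elementary extension $\Gamma^*$ of $\Gamma$ by a map that preserves pp-formulas and their negations. Moreover, $\Delta$ is an abelian template over its reduct to the signature of $\Lambda$.
\end{lemma}
\begin{proof}
By compactness there is a homomorphism from $\Delta$ to some $\Gamma^*$, and we may assume that the group operation extends elementarily as well. If a pp-formula $\phi$ fails at $\bar a$ in $\Delta$, then $\bar a$ satisfies a pp-formula $\theta$ such that $\theta\wedge\phi$ is unsatisfiable in $\Delta$. This conjunction is also unsatisfiable in $\Gamma^*$, so $\phi$ fails at the image of $\bar a$. We may thus regard $\Delta$ as a substructure of $\Gamma^*$, with domain $N$.

The formula $\exists w\,F(x,y,z,w)$ shows that $N$ is closed under $x-y+z$. So $N$ is an abelian group, with any of its elements as zero. The relations of $\Lambda$ are non-empty in $\Delta$, and hence are cosets. Every other relation of $\Gamma^*$ is a Boolean combination of cosets $C\subseteq(\Gamma^*)^k$ defined by pp-formulas $\phi(\bar x,\bar a)$ in the signature of $\Lambda$. All non-empty fibres of a coset have the same direction. So if $C$ contains some $\bar c\in N^k$, then it is also defined by
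\[
\exists\bar u,\bar v,\bar z\ \bigl(\phi(\bar u,\bar z)\wedge\phi(\bar v,\bar z)\wedge\bar x=\bar u-\bar v+\bar c\bigr).
\]
The same formula defines $C\cap N^k$ in $\Delta$.
\end{proof}

\begin{lemma}\label{lem:canonical}
Let $\Delta$ be a generic abelian template that is Horn, and let $\Sigma$ be obtained from the canonical Horn definitions as in Proposition~\ref{prop:horn}. Define the cosets of $\Sigma$ by pp-formulas, and its differences by disjunctions of pp-formulas, with parameters $\bar c$. Let $\Sigma_{\bar c'}$ be the structure that these formulas define with parameters $\bar c'$. Then $\bar c$ satisfies a pp-formula $\theta$ such that $(\Delta,\Sigma_{\bar c'})$ is elementarily equivalent to $(\Delta,\Sigma)$ whenever $\Delta\models\theta(\bar c')$.
\end{lemma}
\begin{proof}
The canonical definitions and the required formulas exist by Proposition~\ref{prop:horn} and Lemma~\ref{lem:horn}. Let $\Delta^*$ be an $\omega$-saturated, strongly $\omega$-homogeneous elementary extension of $\Delta$.

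In Lemma~\ref{lem:horn}, the hull $D$ and the badness of a flat were both described by the operation $Y\mapsto Y-Y+Y$, which is first-order in $F$. For each pp-formula $\phi$, it is a first-order statement that every bad coset of the form $\phi(\cdot,\bar z)$ lies in some $E_i$. So the recursion, carried out in $\Delta^*$, produces the extensions of the same finitely many flats. Every automorphism of $\Delta^*$ therefore permutes these flats.

It follows that the realisations $\bar c'$ of the type of $\bar c$ yield only finitely many structures $\Sigma_{\bar c'}$, say $n$. By compactness, the type contains a formula $\chi$ whose realisations yield at most $n$ structures, and hence the same ones. Each of them is the image of $\Sigma_{\bar c}$ under an automorphism of $\Delta^*$. By genericity, $\bar c$ satisfies a pp-formula $\theta$ that implies $\chi$.
\end{proof}

\subsection{Classification Result}\label{sec:class1}

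\begin{theorem}\label{thm:def}
Every abelian template $\Gamma$ satisfies exactly one of the following:
\begin{itemize}
\item $\Gamma$ is Horn;
\item $\Gamma$ \ppc-interprets $\OIT$.
\end{itemize}
The first holds if and only if all \ppc-definable relations of $\Gamma$ are near-cosets.
\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:horn} and Lemmas~\ref{lem:horn} and~\ref{lem:oit}, we only have to show that the two cases exclude each other. Suppose that both hold. Let $X$ be the preimage of the relation of $\OIT$, and let $Y_i\subseteq X$ be the part where the $i$-th entry is mapped to $0$. These sets are near-cosets; let $C$ and $C_i$ be their hulls. The $Y_i$ cover $X$ and are interchanged by permutations of coordinates. So the $C_i$ all have the same finite index $n$ in $C$.

Every coset of $\vec C_1\cap\vec C_2\cap\vec C_3$ in $C$ has a point outside the small set $(C\setminus X)\cup\bigcup_i(C_i\setminus Y_i)$. Hence it lies in exactly two of the $C_i$. Counting these cosets gives $3/n=2$, which is impossible.
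\end{proof}

The second case cannot be strengthened to the pp-definability of all first-order relations, which holds in the hard case over $\Q$~\cite{BJO}. For example, $(\Z;F,+,\Z\setminus3\Z)$ is not Horn. But it is preserved by $(x,y)\mapsto4x-3y$, so $x\neq0$ is not pp-definable in it.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be an abelian template. Then there is a generic abelian template $\Delta$ with the same CSP, and for every such $\Delta$ the following holds.
\begin{itemize}
\item If $\Delta$ is Horn, then $\CSP(\Gamma)$ is equivalent to $\Lin(\Sigma)$, where $\Sigma$ is as in Lemma~\ref{lem:canonical}.
\item Otherwise, $\CSP(\Gamma)$ is NP-hard.
\end{itemize}
\end{theorem}
\begin{proof}
The template $\Delta$ exists by Lemmas~\ref{lem:forcing} and~\ref{lem:sub}. Suppose that it is Horn. Proposition~\ref{prop:horn} gives one reduction. For the other, take an instance of $\Lin(\Sigma)$, replace its constraints by their definitions with variables $\bar z$ in place of $\bar c$, and add $\theta(\bar z)$. This yields a disjunction of boundedly many instances of $\CSP(\Delta)$. By Lemma~\ref{lem:canonical}, it is satisfiable if and only if the given instance is.

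If $\Delta$ is not Horn, then some pp-formulas interpret $\OIT$ with parameters $\bar c$. As $\OIT$ is finite, this is a first-order property of $\bar c$. So it is implied by a pp-formula $\theta'$ that holds at $\bar c$. Translate an instance of $\CSP(\OIT)$ along the interpretation, with variables $\bar z$ in place of $\bar c$, and add $\theta'(\bar z)$. This is a many-one reduction to $\CSP(\Delta)$.
\end{proof}

The case in~\cite{BJO} where the zero assignment satisfies all non-empty relations corresponds to a one-element $\Delta$.

\section{Abelian Groups}\label{sec:groups}

The linear problem in Theorem~\ref{thm:general} is posed over a new group, and involves cosets that need not be definable by equations. For a pure abelian group $G$, we now express its complexity in terms of $G$ itself. Section~\ref{sec:lin} gives the upper bound, Section~\ref{sec:diseq} the lower bound, and Section~\ref{sec:class2} the classification. Section~\ref{sec:inter} constructs an intermediate case.

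Since $F$ is pp-definable from $+$, we assume that all templates contain $F$. We write $X[d]=\{x\in X\mid dx=0\}$ for $d\geq0$. Smith normal forms and their transformation matrices can be computed in polynomial time~\cite{KB}. They show that every pp-formula of $(G;+)$ is equivalent, in all abelian groups, to a conjunction of formulas $d\mid\ell(\bar x)$. Here $\ell$ is an integer linear form, $d\geq0$, and $0\mid y$ means $y=0$. Equations with integer coefficients in binary can be written as pp-formulas of polynomial size by repeated doubling.

Let $t_p\in\mathbb N\cup\{\infty\}$ be the supremum of all $j$ such that $G$ has an element of order $p^j$, and let $v_p$ be the $p$-adic valuation. Then $(n,m)$ is a positive instance of $\Ord(G)$ if and only if
\[
v_p(m)<\min(v_p(n),t_p)\quad\text{for some prime }p.
\]
Any fixed finite set of primes can be checked directly. In particular, $\Ord(G)$ is in P if $t_p=0$ for almost all $p$, or if $t_p=\infty$ for almost all $p$.

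\subsection{Linear Systems}\label{sec:lin}

Let $\CSP_b(\Gamma)$ be the restriction of $\CSP(\Gamma)$ to instances in which all but at most $b$ constraints use $F$ or $=$.

\begin{lemma}\label{lem:bounded}
Let $\Gamma$ be an abelian template over $(G;F)$. Then $\CSP(\Gamma)$ is NP-hard or reduces to $\CSP_b(\Gamma)$ for some $b$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:general}, we may assume that $\Gamma$ has the same CSP as a generic Horn template $\Delta$. By Lemma~\ref{lem:sub}, $\Delta$ is an abelian template over some $(N;F)$. It suffices to reduce $\Lin(\Sigma)$ to $\CSP_b(\Delta)=\CSP_b(\Gamma)$.

By Theorem~\ref{thm:bm} and Lemma~\ref{lem:closure}, each coset $C$ of $\Sigma$ is a finite union of cosets of a subgroup $H$ that is pp-definable in $(N;+)$. So, for one integer $q\geq1$ that serves for all $C$,
\begin{equation}\label{eq:coset}
C=c_0+\Z c_1+\dots+\Z c_l+H,\qquad qc_1,\dots,qc_l\in H.
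\end{equation}
Take $\bar c$ and $\theta$ from Lemma~\ref{lem:canonical}, and enlarge $\bar c$ by $0$ and the entries of all the $c_i$. The statements~\eqref{eq:coset} are first-order in $\bar c$, with addition expressed by $F$ and the parameter $0$. By genericity we may assume that $\theta$ implies them.

A \emph{query} asks whether a system of integer linear equations, in which the entries of $\bar c$ may occur, is solvable in $N$. A \emph{final query} may contain, in addition, one disjunct from the definition of a difference $D\setminus E$. We first solve $\Lin(\Sigma)$ by such queries.

Let $U$ be the conjunction of the coset constraints of the instance. If the instance has a constraint $x\in D\setminus E$, we include $x\in D$ in $U$. By~\eqref{eq:coset}, $U$ can be written as
\[
My=b_0+n_1b_1+\dots+n_tb_t,
\]
with unknowns $y$ over $N$ and $n_1,\dots,n_t$ over $\Z$. Here $M$ is an integer matrix, the entries of the $b_j$ are integer combinations of $\bar c$, and $qb_j$ lies in the image of $M$ for $j\geq1$. After passing to Smith normal form, the condition for solvability in $y$ reads
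\[
b_{0i}+n_1b_{1i}+\dots+n_tb_{ti}=0\quad\text{in }N/d_iN,\ \text{for all }i.
\]
The subgroup $Q_i$ of $N/d_iN$ generated by $b_{1i},\dots,b_{ti}$ is annihilated by $q$ and lies in a group with $|\bar c|$ generators. So it has at most $q^{|\bar c|}$ elements. One query decides whether two integer combinations of $\bar c$ are equal in $N/d_iN$. Hence we can compute the addition table of $Q_i$, and find $b_{0i}$ in $Q_i$ or reject.

What remains is an explicit system of congruences for $(n_1,\dots,n_t)$. We reject if it has no solution. Otherwise we compute at most $t+1$ solutions that generate the coset of all solutions. Substituting them gives systems $U_0,U_1,\dots$ whose solutions generate the coset defined by $U$. If there is no constraint $x\in D\setminus E$, we accept. If there is one, then $U$ implies $x\in E$ if and only if every $U_j$ does. We test this by final queries, and accept at the first positive answer.

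This algorithm is correct, with the same time bound, if $\bar c$ is replaced by any tuple that satisfies $\theta$. We choose such a tuple while the algorithm runs. Keep a formula $\Psi(\bar z)$, initially $\theta(\bar z)$. Answer a query $\phi$, written with $\bar z$ in place of $\bar c$, by testing whether $\Psi\wedge\phi$ is satisfiable in $\Delta$. If it is, add $\phi$ to $\Psi$, with its other variables quantified. At every stage $\Psi$ is satisfiable, and all answers so far are correct for every tuple that satisfies it. So the output is correct. Apart from $F$ and $=$, each test involves only the constraints of $\theta$ and of at most one disjunct. Their number is bounded.
\end{proof}

To solve $\CSP_b(\Gamma)$ we need to compute indices. For pp-formulas $\phi(\bar y)$ and $\eta(\bar y)$ in the language of groups and an abelian group $X$, put $\iota(X)=[\phi(X):(\phi\wedge\eta)(X)]$.

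\begin{lemma}\label{lem:index}
Fix $G$, $\eta$ and $b\geq1$. Given $\phi$, one can compute $\min(\iota(G),b)$ in polynomial time with an oracle for $\Ord(G)$.
\end{lemma}
\begin{proof}
Write $\eta$ as $\bigwedge_j q_j\mid\ell_j(\bar y)$. Call the conjuncts with $q_j=0$ \emph{equations}, and let $q$ be the product of the non-zero $q_j$. Using Smith normal form, we compute integers $d_i\geq0$ and $u_{ji}$ such that, for every $X$, the number $\iota(X)$ is the size of the image of
\[
(u_{ji})\colon\ \prod_iX[d_i]\longrightarrow\prod_jX/q_jX.
\]
Both $\min(\iota(G),b)$ and $\Ord(G)$ depend only on the first-order theory of $G$. By Szmielew's theorem~\cite{Szm}, we may therefore assume that $G$ is a direct sum of groups of the form $\Q$, $\Z_{(p)}$, $\Z(p^n)$ and $\Z(p^\infty)$. The function $\iota$ is multiplicative over direct sums.

For each fixed group $X$ in this list, $\min(\iota(X),b)$ is computable in polynomial time. Indeed, if $X$ is infinite and $u_{ji}\neq0$ for some $i,j$ with $d_i=q_j=0$, then $\iota(X)=\infty$. Otherwise, for each $i$, either $X[d_i]$ is cyclic or the map on it factors through the cyclic group $X/qX$. So we know generators of the image, and can list its elements until it is exhausted or $b$ elements are found.

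It remains to deal with infinitely many isomorphism types of summands. Let $S$ be the set of primes dividing $q\cdot b!$. For $p\notin S$ we have $\iota(\Z_{(p)})=\iota(\Q)$ by the previous paragraph.

Let $G'$ be the sum of the torsion summands for the primes outside $S$. Then $qG'=G'$, and $\iota(G')$ is $1$ or greater than $b$. The latter holds if and only if $u_{ji}G'[d_i]\neq0$ for some $i,j$ with $q_j=0$. For $d_i=0$, this is a divisibility test against the exponent of $G'$. For $d_i\neq0$, we remove the primes of $S$ from $d_i$ and ask the oracle.

Finally, let $p\in S$ be such that the cyclic $p$-summands have unbounded orders. Among those of order greater than $p^{v_p(q)}$, choose $X_1,\dots,X_b$ with orders as small as possible, and let $Y$ be the sum of the others. We claim that replacing $Y$ by $\Z(p^\infty)^{(\omega)}$ does not change $\min(\iota(G),b)$.

If $\iota(\Z(p^\infty))>1$, then some tuple in $\phi(\Z(p^\infty))$ violates an equation. This tuple lies in $\phi(\Z(p^n))$ for all large $n$, so the index is infinite both before and after the replacement. Now let $\iota(\Z(p^\infty))=1$. There is nothing to prove if $\iota(Y)=1$. Otherwise, some tuple in $\phi(X)$ violates $\eta$, where $X$ is one of the cyclic summands of $Y$. Since $X$ embeds into $\Z(p^\infty)$, the violated conjunct is not an equation. Each surjection $X\to X_i$ induces an isomorphism modulo every non-zero $q_j$. So $\iota(X_i)\geq2$ for all $i$, and the index exceeds $b$ both before and after the replacement.

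After these replacements, only $G'$ and finitely many types of summands remain, with fixed multiplicities.
\end{proof}

\begin{lemma}\label{lem:cspb}
Let $\Gamma$ be first-order definable in $(G;+,\bar e)$, where $\bar e$ is a finite tuple. For every $b$, the problem $\CSP_b(\Gamma)$ can be solved in polynomial time with oracles for $\Ord(G)$ and $\CSP(G;+,\bar e)$.
\end{lemma}
\begin{proof}
Up to renaming variables, there are finitely many conjunctions of at most $b$ constraints. By Theorem~\ref{thm:bm}, each defines a finite union of sets $C_0\setminus(E_1\cup\dots\cup E_m)$, where $C_0$ and the $E_j$ are cosets pp-definable in $(G;+,\bar e)$. Absorbing $C_0$ into the linear constraints, we have to decide whether a given pp-definable set $C$ is covered by the fixed cosets $E_1,\dots,E_m$.

For each $I\subseteq\{1,\dots,m\}$, the second oracle tells us whether $C_I=C\cap\bigcap_{j\in I}E_j$ is empty. Assume $C\neq\emptyset$, and put $\iota_I=[\vec C:\vec C\cap\bigcap_{j\in I}\vec E_j]$. The directions are defined by setting $\bar e=0$ in the definitions of the cosets. By Neumann's lemma and inclusion--exclusion, $C$ is covered if and only if there is $J$ with
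\[
\iota_J\leq\beta(m)^m\qquad\text{and}\qquad\sum_{I\subseteq J,\ C_I\neq\emptyset}\frac{(-1)^{|I|}}{\iota_I}=0.
\]
This can be checked by Lemma~\ref{lem:index}.
\end{proof}

\subsection{Definability of Disequality}\label{sec:diseq}

A \emph{weak disequality} in a template on $G$ is a pp-formula $\psi(x,y)$ with the following properties. Its truth depends only on $g=x-y$, and it is false for $g=0$. Moreover, there are $q,r\geq1$ such that it is true for all torsion elements $g\in qG$ with $rg\neq0$.

\begin{lemma}\label{lem:weak}
Let $\Gamma$ be a first-order expansion of $(G;+)$ or of $(G;F)$. Then $\CSP(\Gamma)$ is in P, or it is NP-hard, or $\Gamma$ has a weak disequality.
\end{lemma}
\begin{proof}
Let $\Delta\subseteq\Gamma^*$ be as in Lemma~\ref{lem:sub}, with domains $N\subseteq G^*$. We may assume $0\in N$. This is automatic if $\Gamma$ contains $+$, and in the affine case translations are automorphisms of $\Gamma^*$. Then $N$ is a subgroup, and pp-formulas of the group language have the same truth values in $N$ and $G^*$. Write the relations of $\Gamma$ as Boolean combinations of atoms $d\mid\ell(\bar x)$. The same combinations define the relations of $\Delta$ in $(N;+)$.

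Suppose that $N$ has $p$-torsion for only finitely many primes $p$. Then $\Ord(N)$ is in P. By Lemmas~\ref{lem:bounded} and~\ref{lem:cspb}, applied to $\Delta$, the problem $\CSP(\Delta)=\CSP(\Gamma)$ is in P or NP-hard.

Now suppose that there are infinitely many such primes. Let $q$ be the product of the non-zero $d$ in our atoms, and call the $\ell$ that occur with $d=0$ the \emph{forms}. Whenever a form lies in the rational span of a set of forms, some positive multiple of it lies in their integer span. Choose a prime $p$ with $N[p]\neq0$ that divides neither $q$ nor any of these finitely many multipliers. We can write $N=N_0\oplus X$ with a non-trivial cyclic or quasicyclic $p$-group $X$~\cite[Section~27]{Fuc}.

Endomorphisms of a generic template preserve $\neq$. So the projection onto $N_0$ is not an endomorphism of $\Delta$. Hence there are a relation $R$ and tuples $a\in N_0^k$ and $t\in X^k$ with $a+t\in R$ and $a\notin R$. Let $L$ be the set of forms of $R$ that vanish at $t$. By the choice of $p$, no other form of $R$ lies in the rational span of $L$. So there is $v\in\Z^k$ at which, among the forms of $R$, exactly those in $L$ vanish. By genericity, $a$ satisfies a pp-formula $\theta$ such that $\theta\wedge R$ is unsatisfiable in $\Delta$, and hence in $\Gamma$. Put
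\[
\psi(x,y)\ =\ \exists\bar z\ \bigl(\theta(\bar z)\wedge R(\bar z+(x-y)v)\bigr).
\]
This is equivalent to a pp-formula of $\Gamma$. It depends only on $x-y$, and it is false for $x=y$.

Let $r$ be the product of the numbers $|\ell(v)|\cdot\operatorname{ord}(\ell(a))$, over the forms $\ell\notin L$ of $R$ for which $\ell(a)$ has finite order. Let $g\in qG$ be a torsion element with $rg\neq0$. We compare the tuples $a+gv$ and $a+t$ in $G^*$. They satisfy the same atoms with $d\neq0$, because $g$ and $t$ are divisible by $q$. A form $\ell\in L$ takes the value $\ell(a)$ on both. A form $\ell\notin L$ vanishes on neither: we have $\ell(a)\in N_0$ and $0\neq\ell(t)\in X$, while $\ell(v)g=-\ell(a)$ would imply $rg=0$. Therefore $a+gv\in R$. So $\psi$ holds for $x-y=g$ in $\Gamma^*$, and hence in $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\Gamma$ be a template on $G$ that contains $F$ and has a weak disequality $\psi$. Then $\Ord(G)$ reduces to $\CSP(\Gamma)$. If $(G;+)$ has infinitely many finite pp-definable subgroups of $G$, then $\CSP(\Gamma)$ is NP-hard.
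\end{lemma}
\begin{proof}
Given $(n,m)$, we check the primes dividing $qr$ directly and remove them from $n$. Every non-zero element of $G[n]$ then lies in $qG$ and is not annihilated by $r$. So $(n,m)$ is a positive instance if and only if $n(x-y)=0\wedge\psi(y+m(x-y),y)$ is satisfiable.

For the second statement, let $W$ be the union of the finite pp-definable subgroups. It is an infinite group. The pp-definable subgroups contained in $G[p]$ are $0$ and the members of the descending chain $G[p]\cap p^jG$. So $W[p]$ is finite for every prime $p$, and $W$ has unbounded exponent. Choose a finite pp-definable subgroup $K$ and $g\in K$ with $2qrg\neq0$. The pp-formula
\[
x-y\in K\ \wedge\ \psi(x,y)\ \wedge\ \psi(y,x)
\]
defines a loopless undirected graph, which is a disjoint union of copies of its restriction to $K$. This finite graph contains the triangle $0,qg,2qg$. The CSP of every finite loopless non-bipartite graph is NP-hard~\cite{HN}.
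\end{proof}

\subsection{Classification Result}\label{sec:class2}

Lemmas~\ref{lem:bounded} and~\ref{lem:cspb} immediately give the following.

\begin{theorem}\label{thm:param}
Let $G$ be an abelian group and $\bar e$ a finite tuple from $G$. Let $\Gamma$ be a template that is first-order definable in $(G;+,\bar e)$ and contains $+$ or $F$. Then $\CSP(\Gamma)$ is NP-hard, or it can be solved in polynomial time with oracles for $\Ord(G)$ and $\CSP(G;+,\bar e)$.
\end{theorem}

\begin{corollary}\label{cor:param}
Let $G$ be a direct sum of cyclic groups that has $p$-torsion for only finitely many primes, or a divisible group that has $p$-torsion for finitely many or for almost all primes. Then every template that is first-order definable in $(G;+)$ with parameters and contains $+$ or $F$ has a CSP that is in P or NP-hard.
\end{corollary}
\begin{proof}
In all these cases $\Ord(G)$ is in P. By Smith normal form, $\CSP(G;+,\bar e)$ reduces to questions of the form $d\mid\ell(\bar e)$. In a direct sum of cyclic groups, they can be decided in a finitely generated direct summand that contains $\bar e$. In a divisible group, they are trivial for $d\neq0$, and for $d=0$ they can be decided in the group generated by $\bar e$.
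\end{proof}

The corollary covers all finitely generated abelian groups and all abelian groups of bounded exponent, as well as $\Q^\times$, $\Q^d$, $\Q/\Z$, $\mathbb C^\times$ and the complex tori. Without parameters, we can classify the templates over every group.

\begin{theorem}\label{thm:tri}
Let $G$ be an abelian group, and let $\Gamma$ be a first-order expansion of $(G;+)$ or of $(G;F)$ with a finite signature. Then
\begin{itemize}
\item $\CSP(\Gamma)$ is in P, or
\item $\CSP(\Gamma)$ is equivalent to $\Ord(G)$, or
\item $\CSP(\Gamma)$ is NP-hard.
\end{itemize}
If $G$ has infinitely many finite subgroups that are pp-definable in $(G;+)$, then the first or the third case always holds. Otherwise, let $W$ be the largest such subgroup. Then the expansions of $(G;+)$ and of $(G;F)$ by the relation $x-y\notin W$ fall into the second case.
\end{theorem}
\begin{proof}
Suppose that $\CSP(\Gamma)$ is neither in P nor NP-hard. By Theorem~\ref{thm:param} with empty $\bar e$, it reduces to $\Ord(G)$. By Lemma~\ref{lem:weak}, $\Gamma$ has a weak disequality. Lemma~\ref{lem:lower} gives the converse reduction, and shows that there are only finitely many finite pp-definable subgroups.

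Now assume that there are only finitely many. Their sum $W$ is the largest one. The formula $x-y\notin W$ is a weak disequality with $q=1$ and $r=|W|$, so $\Ord(G)$ reduces to the CSP of both expansions.

Conversely, the linear constraints of an instance define a pp-definable subgroup of a power of $G$. Its image under a map $x-y$ is a pp-definable subgroup of $G$, and so is infinite or contained in $W$. By Neumann's lemma, the instance is satisfiable if and only if each constraint $x-y\notin W$ is separately satisfiable together with the linear constraints. All constraints $x+y=z$ can be expressed by $F$ and a single constraint $o+o=o$. So Lemma~\ref{lem:cspb} applies with $b=2$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let hardness refer to Turing reductions. For an abelian group $G$, the following are equivalent.
\begin{enumerate}
\item The CSP of every first-order expansion of $(G;+)$ is in P or NP-hard.
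\item The CSP of every first-order expansion of $(G;F)$ is in P or NP-hard.
\item $G$ has infinitely many finite pp-definable subgroups, or $\Ord(G)$ is in P or NP-hard.
\end{enumerate}
In particular, the dichotomy holds for all torsion-free abelian groups and all abelian $p$-groups.
\end{corollary}

\subsection{An Intermediate Problem}\label{sec:inter}

For a sequence $t=(t_p)$ of natural numbers indexed by the primes, put $G_t=\bigoplus_p\Z(p^{t_p})^{(\omega)}$. Call $t$ \emph{admissible} if the set of pairs $(p,j)$ with $1\leq j\leq t_p$ is in NP, where $p$ is written in binary and $j$ in unary. Then $\Ord(G_t)$ is in NP: guess $p$, and verify that $v_p(m)+1\leq\min(v_p(n),t_p)$. Primality is in P~\cite{AKS}.

We would like to encode an NP-complete problem into $t$. A direct reduction would have to construct large primes deterministically, which is not known to be possible. We avoid this by an indirect argument that uses Adleman's method of derandomisation~\cite{Adl}.

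\begin{lemma}\label{lem:notP}
If $\Ord(G_t)$ is in P for every admissible $t$, then $\mathrm P=\mathrm{NP}$.
\end{lemma}
\begin{proof}
First, every set $\Pi\in\mathrm{NP}$ of primes is in P. To see this, let $t$ be the characteristic function of $\Pi$, and consider the instances $(p,1)$.

Second, every unary language $L_0\in\mathrm{NP}$ is in P. For the $k$-th prime $p$, put $t_p=p+1$ if $1^k\in L_0$, and $t_p=p$ otherwise. This sequence is admissible. The instance $(p^{p+1},p^p)$ has size polynomial in $k$, and is positive exactly when $1^k\in L_0$.

Let $L$ be an NP-complete set of positive integers in binary. The set $\Pi$ of primes $p$ with $\lfloor p^{1/3}\rfloor\in L$ is in NP, and hence in P. By Ingham's theorem~\cite{Ing}, the interval $I_w=(w^3,w^3+w^2]$ contains $(1+o(1))\,w^2/(3\ln w)$ primes. A prime in $I_w$ lies in $\Pi$ if and only if $w\in L$. Guessing such a prime shows that $L\in\mathrm{coNP}$. So the polynomial hierarchy equals NP.

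For a $k$-bit number $w$ and a uniformly random $s\in\{1,\dots,4^k\}$, the number $w^3+s$ is a prime in $I_w$ with probability $\Omega(1/k)$. By a union bound, for large $k$ there is a list of $k^3$ values of $s$ that contains a successful value for every $k$-bit $w$. The bits of the lexicographically first such list, indexed by $k$ and their position in unary, form a unary language in the polynomial hierarchy. This language is in NP, and hence in P. So a prime in $I_w$ can be found in polynomial time, and $L\in\mathrm P$.
\end{proof}

\begin{theorem}\label{thm:inter}
If $\mathrm P\neq\mathrm{NP}$, then there is a countable direct sum $G$ of finite cyclic groups such that $\CSP(G;+,\neq)$ is in NP, not in P, and not NP-hard, even under Turing reductions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:notP}, there is an admissible $t$ with $\Ord(G_t)\notin\mathrm P$. We thin out $t$ by Ladner's delayed diagonalisation~\cite{Lad}. We shall define a non-decreasing function $f\colon\mathbb N\to\mathbb N$. We put $t'_p=t_p$ if $f$ is even at the binary length of $p$, and $t'_p=0$ otherwise, and we let $G=G_{t'}$.

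Let $M_0,M_1,\dots$ enumerate the clocked polynomial-time oracle machines. Set $f(0)=0$. To obtain $f(n+1)$, run the first $n$ steps of one of the following exhaustive searches.
\begin{itemize}
\item If $f(n)=2i$, search for an input on which $M_i$ with the empty oracle disagrees with $\Ord(G)$.
\item If $f(n)=2i+1$, search for an input on which $M_i$ with oracle $\Ord(G)$ disagrees with SAT.
\end{itemize}
Instances of $\Ord(G)$ are decided by brute force, and the search is abandoned if it needs $f(j)$ for some $j>n$. Put $f(n+1)=f(n)+1$ if the search succeeds, and $f(n+1)=f(n)$ otherwise. Then $f(n)$ is computable in time polynomial in $n$, so $t'$ is admissible.

If $f$ were eventually equal to an even constant, then $t'$ would differ from $t$ at finitely many primes, and $\Ord(G)\notin\mathrm P$. If it were eventually equal to an odd constant, then $t'$ would have finite support, and $\Ord(G)\in\mathrm P$. In both cases the current search would succeed for large $n$, a contradiction. So $f$ is unbounded, and $\Ord(G)$ is neither in P nor NP-hard under Turing reductions.

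Since $G\cong G^{(\omega)}$, its only finite pp-definable subgroup is $0$. By Theorem~\ref{thm:tri}, $\CSP(G;+,\neq)$ is equivalent to $\Ord(G)$. It remains to show membership in NP. As in the proof of that theorem, the disequations can be tested separately. After passing to Smith normal form, a disequation becomes $\sum_iu_ig_i\neq0$ with independent unknowns $g_i\in G[d_i]$. It is satisfiable if and only if $u_iG[d_i]\neq0$ for some $i$ with $u_i\neq0$. For $d_i=0$, this is a divisibility test against the exponent of $G$. For $d_i\neq0$, it says that $(d_i,|u_i|)$ is a positive instance of $\Ord(G)$, which can be certified in NP.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The middle case of Theorem~\ref{thm:tri} also arises without diagonalisation. For $G=\bigoplus_p\Z(p^2)^{(\omega)}$, the problem $\CSP(G;+,\neq)$ is equivalent to $\Ord(G)$, which reduces to integer factorisation. The instance $(m^2,m)$ asks whether some prime divides $m$ exactly once. We know of no polynomial-time algorithm for this question.

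Our hardness results cannot be upgraded to NP-completeness for all groups, because the CSP can be undecidable. For finitely generated groups they can, since the instances translate into existential Presburger arithmetic, which is in NP.

Three questions remain open. With parameters, Theorem~\ref{thm:general} describes the complexity exactly, but Theorem~\ref{thm:param} relates it to $G$ only by an upper bound. Which degrees occur for a given pair $(G,\bar e)$? Next, Lemma~\ref{lem:horn} uses that the relations are built from \ppc-definable cosets. Does Theorem~\ref{thm:general} extend to Boolean combinations of arbitrary cosets? Finally, Lemma~\ref{lem:forcing} holds for all templates. It would be interesting to apply it to non-abelian groups, beginning with the virtually abelian ones.

\end{document}
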